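\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathcal B}
\renewcommand\P{\mathcal P}
\newcommand\CC{\mathcal C}
\newcommand\Bhat{\widehat{\B}}
\newcommand\Phat{\widehat{\P}}
\newcommand\Lhat{\widehat L}
\newcommand\SL{SL}
\newcommand\Kind{K_3^{\mathrm{ind}}}
\newcommand\Ggeo{G^{\mathrm{geo}}}
\newcommand\Li{\operatorname{Li}}
\newcommand\Log{\operatorname{Log}}
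\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The Cyclic Quantum Dilogarithm\\and the \'Etale Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We express the \'etale Chern class $K_3(F)\to H^1(F,\mu_n^{\otimes2})$
  through the cyclic quantum dilogarithm, for every infinite field~$F$ and
  every~$n$ that is invertible in~$F$.
  The formula of Calegari, Garoufalidis and Zagier requires~$n$ to be prime to
  the number of roots of unity in~$F$, and it involves an exponent that has
  been stated to be~$2$. We find that this exponent is~$1$, up to a sign
  convention.
\end{abstract}

\maketitle

\section*{Introduction}
Let~$F$ be a field, and let~$n\ge2$ be invertible in~$F$.
The second \'etale Chern class of Grothendieck and Soul\'e
is a homomorphism $c_2\colon K_3(F)\to H^1(F,\mu_n^{\otimes2})$,
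see~\cite{Gr}, \cite{So}.
By theorems of Levine~\cite{L} and Merkurjev and Suslin~\cite{MS},
it embeds~$\Kind(F)/n$ into Galois cohomology.
If~$\zeta$ is a primitive $n$-th root of unity and~$F_n=F(\zeta)$,
then Kummer theory turns~$c_2$ into a map
$c_\zeta\colon\Kind(F)\to F_n^\times/F_n^{\times n}$.
Roots of these numbers occur in the asymptotics of Nahm sums
and, conjecturally, of quantum knot invariants~\cite{CGZ}, \cite{DG}, \cite{GaZ}.
They also enter the definition of the modules over the Habiro ring
in~\cite{GSWZ}.
In these applications one starts from an element of the Bloch group~$\B(F)$,
so one would like to compute~$c_2$ from such an element.

Calegari, Garoufalidis and Zagier approached this problem in~\cite{CGZ}
by means of the cyclic quantum dilogarithm
	$$D_\zeta(x)=\prod_{k=1}^{n-1}(1-\zeta^kx)^k\;.$$
Let~$F$ be a number field with~$w_F$ roots of unity,
and let~$H$ arise from~$F_n$ by adjoining the $n$-th roots of all elements
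of~$F$.
Put~$P_\zeta([z])=D_\zeta(z^{1/n})/D_\zeta(1)$.
For~$n$ prime to~$w_F$, they lift~$P_\zeta$ to a map
$R_\zeta\colon\B(F)\to F_n^\times/F_n^{\times n}$.
If~$n$ avoids finitely many further primes, they prove
that~$R_\zeta=c_\zeta^\gamma$ for some~$\gamma\in(\Z/n)^\times$,
so that the following square commutes:
\begin{equation*}
  \begin{CD}
    \Kind(F)@>c_\zeta^\gamma>>F_n^\times/F_n^{\times n}\\
    @VVV@VVV\\
    \B(F)@>P_\zeta>>H^\times/H^{\times n}&\;.
  \end{CD}
\end{equation*}
If~$n$ is not prime to~$w_F$, for example if~$n$ is even,
they define only the $w_F$-th power of~$R_\zeta$.
There is a real obstacle here,
because~$c_2$ need not factor through~$\B(F)$.
With rational coefficients, the link between dilogarithms and \'etale regulators
belongs to the theory of Beilinson and Deligne, see~\cite{HW}, \cite{NW1},
but that theory does not see torsion.

We remove all of these restrictions on~$n$ and~$F$.
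Theorem~\ref{MainThm} gives an explicit Galois cocycle for~$c_2$,
and Theorem~\ref{KummerThm} converts it into a closed formula
	$$c_\zeta=\Theta^{-n}\,
	\prod_j\biggl(\frac{D_\zeta(x_j)}{D_\zeta(1)}\biggr)^{\eps_j}
	\quad\in\quad F_n^\times/F_n^{\times n}\;,$$
where~$\Theta$ is a finite sum of Gauss type.
It follows that~$\gamma=1$, see Corollary~\ref{GammaCor}.
This disagrees with the value~$\gamma=2$,
which was suggested in~\cite{CGZ} and is the main statement of
Hutchinson's note~\cite{H}.
We locate the discrepancy in Remark~\ref{HutchRem}.
The theorems of~\cite{CGZ} are not affected.

The method comes from Goette and Zickert~\cite{GZ},
who removed a similar ambiguity from the formulas of Neumann~\cite{N}
and Dupont and Zickert~\cite{DZ} for the Cheeger-Chern-Simons class.
They keep logarithms of~$z$ and~$1-z$,
do not impose Neumann's transfer relation,
and normalise the Rogers dilogarithm so that it is defined modulo~$(2\pi i)^2\Z$.
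The remaining torsion is then controlled by the change of branches
and by divisibility in~$H_3(\SL(2,\C^\delta))$.
We replace a logarithm by a compatible system of roots,
and the lattice~$(2\pi i)^2\Z$ by the group of coboundaries.
We also use Zickert's algebraic flattenings~\cite{Z},
the $\ell$-adic dilogarithm in the form given by
Nakamura and Wojtkowiak~\cite{NW1},
and the idea from~\cite{CGZ} of comparing two regulators over finite fields.

Section~\ref{BlochSect} introduces the version of the extended Bloch group
that we need.
The \'etale Rogers dilogarithm is constructed in Section~\ref{RogersSect},
and its five term relation is established in Section~\ref{FiveSect}.
Section~\ref{ChernSect} identifies it with the Chern class,
and Section~\ref{CyclicSect} derives the formula for~$c_\zeta$.

\begin{rem}
  The sign of~$c_2$ on~$K_3$ depends on a convention for the slant product.
  Ours is~\eqref{SlantDef}.
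  With the opposite convention, $\gamma=1$ becomes~$\gamma=-1$.
\end{rem}

\section{The Extended Bloch Group of a Ring}\label{BlochSect}
We fix~$n\ge2$ and let~$N$ run through~$1$, $n$, $n^2$, \dots
A {\em ring\/} will mean a noetherian normal domain in which~$n$ is invertible,
for example a field.
For a ring~$A$, let~$\bar A$ be the union of the finite \'etale
$A$-subalgebras of a separable closure of its fraction field.
Then~$G_A=\operatorname{Aut}(\bar A/A)$ is the \'etale fundamental group,
and each unit of~$\bar A$ has exactly~$N$ roots of order~$N$ in~$\bar A$.
A ring homomorphism~$\varphi\colon A\to B$ extends
to~$\bar\varphi\colon\bar A\to\bar B$,
and each extension determines a continuous homomorphism
\begin{equation}\label{Natural}
  \varphi^*\colon G_B\to G_A\qquad\text{with}\qquad
  \bar\varphi\circ\varphi^*(\sigma)=\sigma\circ\bar\varphi\;.
\end{equation}

A {\em logarithm\/} of a unit~$z\in\bar A^\times$
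is a sequence~$e=(e^{(N)})_N$ in~$\bar A^\times$ with~$e^{(1)}=z$
and~$(e^{(nN)})^n=e^{(N)}$.
Logarithms form an abelian group, which we write additively.
The map~$\bar\varphi$ takes the logarithms of~$z$
bijectively to those of~$\bar\varphi(z)$.
The logarithms of~$1$ form the Tate module~$T=\varprojlim\mu_N$.
It is free of rank one over~$\Lambda=\varprojlim\Z/N=\prod_{\ell\mid n}\Z_\ell$,
and~$G_A$ acts on it by the cyclotomic character~$\chi$.
We put~$\Lambda(2)=T\otimes_\Lambda T$ and write~$st=ts$ for~$s\otimes t$.

Let~$E=E(A)$ be the group of logarithms of units of~$A$.
Each~$e\in E$ has a Kummer cocycle
	$$\kappa_e\colon G_A\to T\;,\qquad\kappa_e(\sigma)=\sigma e-e\;.$$
It is additive in~$e$, and~$\kappa_t=(\chi-1)\,t$ for~$t\in T$.

The next definitions are modelled on~\cite{Z}.
Suppose that~$z$, $1-z\in A^\times$.
A {\em flattening\/} of~$z$ is a pair~$(e,f)$ of logarithms of~$z$ and~$1-z$.
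Five flattenings form a {\em lifted five term relation\/} if
\begin{equation}\label{FTDef}
  e_2=e_1-e_0\;,\quad e_4=f_0-f_1\;,\quad e_3=e_2+e_4\;,\quad
  f_3=f_2-f_1\;,\quad f_4=f_3+e_0\;.
\end{equation}
They then lie over a tuple
$\bigl(x,y,\frac yx,\frac{1-1/x}{1-1/y},\frac{1-x}{1-y}\bigr)$.
Conversely, any logarithms~$e_0$, $f_0$, $e_1$, $f_1$, $f_2$
of units~$x$, $1-x$, $y$, $1-y$, $1-\frac yx$ determine such a relation.

For an abelian group~$V$, let~$V\wedge V$ be the quotient of~$V\otimes_\Z V$
by all~$a\otimes b+b\otimes a$.
We do not impose~$a\wedge a=0$.
Equations~\eqref{FTDef} imply
\begin{equation}\label{NuRho}
  \sum_{i=0}^4(-1)^i\,e_i\wedge f_i
  =e_0\wedge(f_0-f_1)+(f_0-f_1)\wedge e_0=0\;.
\end{equation}

\begin{Definition}
  Let~$\Phat(A)$ be the abelian group generated by all flattenings~$[e,f]$,
  subject to~$\sum(-1)^i[e_i,f_i]=0$ for each lifted five term relation.
  The {\em extended Bloch group\/}~$\Bhat(A)$ is the kernel
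  of~$\widehat\nu\colon\Phat(A)\to E\wedge E$,
  where~$\widehat\nu[e,f]=e\wedge f$.
\end{Definition}

For a field~$F$, forgetting the logarithms maps~$\Phat(F)$
to the pre-Bloch group~$\P(F)$,
and~$\Bhat(F)$ to Suslin's Bloch
group~$\B(F)=\ker(\P(F)\to F^\times\wedge F^\times)$.
We will describe elements of~$\Bhat(A)$ by data that do not depend on~$n$.

\begin{Definition}\label{DatumDef}
  A {\em Bloch datum\/} over~$A$ consists of a tuple of
  units~$w=(w_1,\dots,w_r)$ and finitely many triples
  $(\eps_j,p_j,q_j)\in\{\pm1\}\times\Z^r\times\Z^r$ such that
	$$w^{p_j}+w^{q_j}=1\quad\text{for all~$j$,}\qquad\text{and}\qquad
	\sum_j\eps_j\,p_j\wedge q_j=0\in\Z^r\wedge\Z^r\;.$$
  We say that it {\em lies over\/}~$\sum\eps_j[z_j]$, where~$z_j=w^{p_j}$.
\end{Definition}

The second condition means that the integer matrix
\begin{equation}\label{MDef}
  M=\sum_j\eps_j\,p_j\,q_j^t
\end{equation}
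is symmetric with even diagonal.
A choice of logarithms of the~$w_i$ is a homomorphism~$v\colon\Z^r\to E$,
and it gives an element
\begin{equation}\label{XiDef}
  \xi=\sum_j\eps_j\,[v(p_j),v(q_j)]\in\Bhat(A)\;.
\end{equation}

\begin{Lemma}\label{DatumLemma}
  Let~$F$ be a field, and assume that~$\sum\eps_j\,z_j\wedge(1-z_j)=0$
  in~$F^\times\wedge F^\times$.
  Then some Bloch datum lies over~$\sum\eps_j[z_j]$.
\end{Lemma}

\begin{proof}
  The sum vanishes in~$U\wedge U$ for some finitely generated
  subgroup~$U\subset F^\times$ that contains all~$z_j$ and~$1-z_j$.
  Choose generators~$w_1$, \dots, $w_r\ne1$ of~$U$,
  and write~$z_j=w^{p_j}$ and~$1-z_j=w^{q_j}$.
  Let~$b_i$ denote the standard basis vectors.
  Then~$\sum\eps_j\,p_j\wedge q_j=\sum b_i\wedge\rho_i$
  for certain~$\rho_i\in\Z^r$ with~$w^{\rho_i}=1$.
  Now append the units~$w_{r+i}=1-w_i$
  and the triples~$(1,b_i,b_{r+i})$ and~$(-1,b_i,b_{r+i}+\rho_i)$.
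\end{proof}

\section{The \'Etale Rogers Dilogarithm}\label{RogersSect}
All cochains on~$G_A$ will be continuous.
The coboundaries with values in~$\Lambda(2)$ are the
cochains~$(\chi^2-1)\,\lambda$ with~$\lambda\in\Lambda(2)$.
Our substitute for~$\C/(2\pi i)^2\Z$ is the group
	$$\CC(A)=C^1\bigl(G_A,\tfrac12\Lambda(2)\bigr)
		\big/\,(\chi^2-1)\,\Lambda(2)\;.$$
It contains
$H^1(A,\Lambda(2)):=H^1(G_A,\Lambda(2))
=\varprojlim H^1(\Spec A,\mu_N^{\otimes2})$.

Let~$(e,f)$ be a flattening of~$z$,
and put~$Y_N=\{\,x\in\bar A\mid x^N=z\,\}$.
Because~$\prod_{x^n=x'}(1-x)=1-x'$, each~$1-x$ with~$x\in Y_N$ is a unit.
By induction on~$N$, we choose logarithms~$u_N(x)$ of~$1-x$ such that
\begin{equation}\label{Distr}
  u_1(z)=f\qquad\text{and}\qquad
  \sum_{x^n=x'}u_{nN}(x)=u_N(x')\quad\text{for all }x'\in Y_N\;.
\end{equation}
For~$\sigma\in G_A$, put~$d_\sigma(x)=\sigma u_N(\sigma^{-1}x)-u_N(x)\in T$.
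Then~$\sum_{x\in Y_N}d_\sigma(x)=\kappa_f(\sigma)$.
By~\eqref{Distr}, the elements
\begin{equation}\label{LiDef}
  \sum_{x\in Y_N}\frac x{e^{(N)}}\otimes d_\sigma(x)
  \quad\in\quad\mu_N\otimes T=\Lambda(2)/N
\end{equation}
are compatible as~$N$ varies.
They define a cochain~$\Li(e,f)\colon G_A\to\Lambda(2)$.
This is the first moment of the Kummer-Heisenberg measure in~\cite{NW1}.

For~$z=1$, we use the same recipe with~$e=0$ and~$Y_N=\mu_N\setminus\{1\}$,
dropping the first condition in~\eqref{Distr}.
The sums~\eqref{LiDef} are still compatible,
because terms of level~$nN$ with~$x^n=1$ vanish modulo~$N$.
We call the resulting cochain~$S$.
It is a cyclotomic element in the sense of Soul\'e,
and it takes the place of~$\pi^2/6$.

\begin{Lemma}\label{LiLemma}
  The classes of~$\Li(e,f)$ and~$S$ in~$\CC(A)$ are independent
  of the choice of the~$u_N$.
  The cochain~$S$ is a cocycle, whereas~$\Li=\Li(e,f)$ satisfies
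	$$\Li(\sigma\tau)=\Li(\sigma)+\sigma\Li(\tau)
		+\kappa_e(\sigma)\,\sigma\kappa_f(\tau)\;.$$
  For~$s$, $t\in T$, we have in~$\CC(A)$
	$$\Li(e+s,f)=\Li(e,f)-s\,\kappa_f\qquad\text{and}\qquad
	\Li(e,f+t)=\Li(e,f)+\chi\,t\,\kappa_e\;.$$
\end{Lemma}

\begin{proof}
  We have~$d_{\sigma\tau}(\sigma x)=d_\sigma(\sigma x)+\sigma d_\tau(x)$ and
  \begin{equation}\label{Shift}
    \frac{\sigma x}{e^{(N)}}
    =\sigma\Bigl(\frac x{e^{(N)}}\Bigr)\cdot\kappa_e(\sigma)^{(N)}\;.
  \end{equation}
  Substituting~$\sigma x$ for~$x$ in~\eqref{LiDef}
  gives the formula for~$\Li(\sigma\tau)$.

  Any system~\eqref{Distr} for~$(e,f+t)$ has the form~$u_N(x)+t_N(x)$
  with~$t_N(x)\in T$ and~$\sum_xt_N(x)=t$.
  The sums~$\sum_x(x/e^{(N)})\otimes t_N(x)$ define
  an element~$\lambda\in\Lambda(2)$.
  By~\eqref{Shift}, the cochain~$\Li$ changes
  by~$(\chi^2-1)\,\lambda+\chi\,t\,\kappa_e$.
  This proves the last formula, and for~$t=0$, it proves independence
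  of the~$u_N$.
  Both computations also apply to~$S$,
  where the terms involving~$\kappa_e$ are absent.

  Finally, replacing~$e$ by~$e+s$ divides each~$x/e^{(N)}$ by~$s^{(N)}$,
  so it subtracts~$s\,\kappa_f$.
\end{proof}

We define the {\em \'etale Rogers dilogarithm\/} by
\begin{equation}\label{LhatDef}
  \Lhat(e,f)=\Li(e,f)-\tfrac12\,\kappa_e\,\kappa_f-S\quad\in\quad\CC(A)\;,
\end{equation}
where the product of cochains is taken pointwise.
It is compatible with pullback along~\eqref{Natural}.
It is also compatible with the passage from a multiple of~$n$ to~$n$,
as one sees by summing the~$u_N$ over the fibres of the power maps.

Define~$\psi\colon E\otimes_\Z T\to\CC(A)$
by~$\psi(e\otimes t)=\frac12(\chi+1)\,t\,\kappa_e$.
In particular,
\begin{equation}\label{PsiTT}
  \psi(s\otimes t)=\tfrac12(\chi^2-1)\,st\qquad\text{for }s,t\in T\;.
\end{equation}
Changing first~$e$ and then~$f$ in Lemma~\ref{LiLemma}, we find
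\begin{equation}\label{Branch}
  \Lhat(e+s,f+t)-\Lhat(e,f)=\psi\bigl((e+s)\otimes t-f\otimes s\bigr)\;.
\end{equation}
The image of the argument of~$\psi$ in~$E\wedge E$
is~$\widehat\nu[e+s,f+t]-\widehat\nu[e,f]$.

\begin{Lemma}\label{CocycleLemma}
  If~$\sum\eps_j\,e_j\wedge f_j=0$,
  then~$\sum\eps_j\,\Lhat(e_j,f_j)$ lies in~$H^1(A,\Lambda(2))$.
  For the sum~\eqref{XiDef} attached to a Bloch datum,
  this class is independent of~$v$.
\end{Lemma}

\begin{proof}
  By Lemma~\ref{LiLemma}, a representative~$L$ of~$\Lhat(e,f)$ satisfies
	$$L(\sigma\tau)-L(\sigma)-\sigma L(\tau)
	=\tfrac12\bigl(\kappa_e(\sigma)\,\sigma\kappa_f(\tau)
		-\kappa_f(\sigma)\,\sigma\kappa_e(\tau)\bigr)\;.$$
  The right hand side factors through~$e\wedge f$, so our sum is a cocycle.
  We can write~$\sum\eps_j\,e_j\otimes f_j
  =\sum(a_i\otimes a'_i+a'_i\otimes a_i)$.
  Hence~$\frac12\sum\eps_j\kappa_{e_j}\kappa_{f_j}
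  =\sum\kappa_{a_i}\kappa_{a'_i}$ takes values in~$\Lambda(2)$.

  Now replace~$v$ by~$v+t$ with~$t\colon\Z^r\to T$.
  By~\eqref{Branch}, the class changes by~$\sum\eps_j\,\Psi(p_j,q_j)$, where
	$$\Psi(p,q)=\psi\bigl((v(p)+t(p))\otimes t(q)-v(q)\otimes t(p)\bigr)\;.$$
  This expression is bilinear,
  and~$\Psi(p,q)+\Psi(q,p)=(\chi^2-1)\,t(p)\,t(q)=0$ in~$\CC(A)$
  by~\eqref{PsiTT}.
  So~$\Psi$ factors through~$\Z^r\wedge\Z^r$, and the change is zero.
\end{proof}

\begin{Remark}\label{TransferRem}
  Let~$F$ be a number field, let~$n$ be even, and let~$t$ generate~$T$. Then
	$$\Lhat(e+t,f+t)-\Lhat(e+t,f)-\Lhat(e,f+t)+\Lhat(e,f)
	=\tfrac12(\chi^2-1)\,t^2$$
  has order two in~$H^1(F,\Lambda(2))$.
  Thus~$\Lhat$ violates the transfer relation,
  just like the complex dilogarithm of~\cite{GZ},
  which takes the value~$-2\pi^2$ on the corresponding element.
\end{Remark}

\section{The Five Term Relation}\label{FiveSect}
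Over~$\C$, a five term relation spreads from one region to all branches
by analytic continuation.
We imitate this argument, starting from the values of~$\Lhat$ near~$0$ and~$1$.
For other forms of the $\ell$-adic five term relation, see~\cite{NW2}.

Let~$K=k(\!(\varpi)\!)$ be a field of Laurent series.
Its valuation extends uniquely to~$\bar K$,
and we write~$\equiv$ for congruence modulo the maximal ideal.
Each~$z\equiv1$ in~$\bar K$ has a unique logarithm~$\Log z$
all of whose terms are~$\equiv1$.
This {\em principal logarithm\/} turns products into sums
and commutes with~$G_K$.

\begin{Lemma}\label{BoundaryLemma}
  Let~$(e,f)$ be a flattening of~$z\in K$.
  \begin{enumerate}
  \item If~$z\equiv0$ and~$f=\Log(1-z)$, then~$\Lhat(e,f)=-S$.
  \item If~$z\equiv1$ and~$e=\Log z$, then~$\Lhat(e,f)=0$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In case~(1), take~$u_N(x)=\Log(1-x)$.
  Then~$d_\sigma=0$ and~$\kappa_f=0$.

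  In case~(2), we have~$\kappa_e=0$ and~$Y_N=\mu_N\cdot e^{(N)}$.
  Let~$u^0_N$ be a system that defines~$S$.
  For~$\omega\in\mu_N\setminus\{1\}$, put
	$$u_N\bigl(\omega e^{(N)}\bigr)
	=u_N^0(\omega)+\Log\frac{1-\omega e^{(N)}}{1-\omega}\;,$$
  and determine~$u_N(e^{(N)})$ by~$\sum_xu_N(x)=f$.
  Then~\eqref{Distr} holds for~$x'\ne e^{(N)}$,
  and hence also for~$x'=e^{(N)}$.
  The term~$x=e^{(N)}$ does not contribute to~\eqref{LiDef},
  and the principal logarithms do not contribute to the other~$d_\sigma(x)$.
  Therefore~$\Li(e,f)=S$.
\end{proof}

\begin{Lemma}\label{RigidLemma}
  Every cocycle~$G_{\Q(x,y)}\to\Lambda(2)$ vanishes
  on~$\Ggeo=G_{\bar\Q(x,y)}$, and therefore comes from~$G_\Q$.
\end{Lemma}

\begin{proof}
  The restriction to~$\Ggeo$ is a $G_\Q$-invariant element
  of~$\Hom(\Ggeo,T)\otimes_\Lambda T$.
  By Kummer theory, $\Hom(\Ggeo,T)=\varprojlim\bar\Q(x,y)^\times/N$.
  This group embeds equivariantly into~$\prod_P\Lambda$,
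  where~$P$ runs through the irreducible polynomials up to scalars.
  So the restriction is a family of elements~$t_P\in T$
  with~$t_{\sigma P}=\sigma t_P$.
  Each~$P$ has an open stabiliser in~$G_\Q$,
  and such a subgroup fixes no nonzero element of~$T$.
\end{proof}

\begin{Proposition}\label{FiveProp}
  Every lifted five term relation over a ring~$A$
  satisfies~$\sum(-1)^i\Lhat(e_i,f_i)=0$.
  Hence we obtain homomorphisms
	$$\Lhat\colon\Phat(A)\to\CC(A)\qquad\text{and}\qquad
	\Lhat\colon\Bhat(A)\to H^1(A,\Lambda(2))\;.$$
\end{Proposition}

\begin{proof}
  Every relation is the image of one that lies over the variables~$x$, $y$ in
	$$A_0=\Z\Bigl[x,y,\frac1{n\,xy\,(1-x)(1-y)(x-y)}\Bigr]\;.$$
  Since~$G_{\Q(x,y)}\to G_{A_0}$ is onto, we may work over~$\Q(x,y)$.
  By~\eqref{NuRho} and Lemmas~\ref{CocycleLemma} and~\ref{RigidLemma},
  the alternating sum is a class~$\Phi$ that comes from~$G_\Q$.

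  Embed~$\Q(x,y)$ into~$K=\Q(\!(\varpi)\!)$
  by~$x=\varpi$ and~$y=\varpi\,(\exp\varpi-1)$,
  and extend the embedding to algebraic closures.
  Then~$z_0\equiv\dots\equiv z_3\equiv0$ and~$z_4\equiv1$.
  Assume first that~$f_0$, $f_1$ and~$f_2$ become principal.
  By~\eqref{FTDef}, so do~$f_3$ and~$e_4$.
  By Lemma~\ref{BoundaryLemma}, the pullback of~$\Phi$ to~$G_K$
  is~$-S+S-S+S+0=0$.
  As~$G_K\to G_\Q$ is onto, $\Phi=0$.

  The functions~$x$, $1-x$, $y$, $1-y$, $1-\frac yx$ are part of a basis
  of the free abelian group~$\bar\Q(x,y)^\times/\bar\Q^\times$.
  By Kummer theory, $\Ggeo$ acts transitively on the choices
  of~$(e_0,f_0,e_1,f_1,f_2)$.
  We regard an element of~$\Ggeo$ as an extension~$\bar\varphi$
  of the identity of~$\Q(x,y)$.
  Naturality of~$\Lhat$ then gives the relation for all choices.
\end{proof}

\section{The Chern Class
\texorpdfstring{and~$H_3(\SL(2,A))$}{and the Third Homology}}\label{ChernSect}
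For a representation of a discrete group~$\Gamma$ over~$A$,
Grothendieck defines Chern classes
in~$H^{2i}(\Spec A,\Gamma;\mu_N^{\otimes i})$, see~\cite{Gr}.
They are natural in~$A$, $\Gamma$ and~$N$, and they satisfy the Whitney formula.
The first Chern class of a character is its Kummer coboundary, up to sign.
The slant product with the second class gives
	$$c_2\colon H_3(\Gamma)\to H^1(A,\Lambda(2))\;,$$
where homology has integer coefficients.
Soul\'e's map on~$K_3$ is the composition of~$c_2$ with the Hurewicz map,
see~\cite{So}, II.2.
If~$A=F$ is a field and~$\Gamma$ is finite,
then the second Chern class is represented by a normalised
$4$-cocycle~$c$ on~$\Gamma\times G_F$.
Our convention is that the slant product sends~$[g_1|g_2|g_3]$ to
\begin{equation}\label{SlantDef}
  \sigma\longmapsto c(g_1,g_2,g_3,\sigma)-c(g_1,g_2,\sigma,g_3)
  +c(g_1,\sigma,g_2,g_3)-c(\sigma,g_1,g_2,g_3)\;.
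\end{equation}

We pass from homology to flattenings as in~\cite{DZ} and~\cite{Z}.
The homology of~$\SL(2,A)$ is computed by tuples~$(g_0,\dots,g_k)$
modulo left translation.
Let~$\langle g,g'\rangle$ be the determinant formed by the first columns
of~$g$ and~$g'$.
A tuple is {\em generic\/} if~$\langle g_i,g_j\rangle\in A^\times$
for all~$i<j$.
Over an infinite field, any finite set of generic tuples can be coned off
by a single group element.
So in this case the generic tuples span a free resolution of~$\Z$,
and they suffice to compute homology.

Let~$\alpha$ be a $3$-cycle that is a sum of generic tuples with signs~$\eps_j$.
Number the orbits of their edges from~$1$ to~$r$,
and let~$w_1$, \dots, $w_r$ be the corresponding determinants.
For one of the tuples, let~$b_{ik}\in\Z^r$ be the basis vector
that belongs to the edge~$(g_i,g_k)$, and put
\begin{equation}\label{PQDef}
  p=b_{03}+b_{12}-b_{02}-b_{13}\;,\qquad q=b_{01}+b_{23}-b_{02}-b_{13}\;.
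\end{equation}
The Pl\"ucker relation says that~$w^p+w^q=1$.
With~$\delta_{ijk}=(b_{ij}-b_{ik})\wedge(b_{jk}-b_{ik})$,
expanding both sides shows that
	$$p\wedge q=\delta_{123}-\delta_{023}+\delta_{013}-\delta_{012}\;.$$
Since~$\alpha$ is a cycle, we have found a Bloch datum.
By Lemma~\ref{CocycleLemma}, it gives a
class~$\Lhat(\alpha)\in H^1(A,\Lambda(2))$
that is additive in~$\alpha$ and natural in~$A$.
The pairs~\eqref{PQDef} of the five faces of a generic
tuple~$(g_0,\dots,g_4)$ satisfy~\eqref{FTDef}.
So for an infinite field~$F$,
Proposition~\ref{FiveProp} shows that~$\Lhat$ is a homomorphism
on~$H_3(\SL(2,F))$.

\begin{Lemma}\label{CyclicLemma}
  Let~$\omega$ be a root of unity of order~$m\ge3$ in a field~$k$,
  and let~$g=\operatorname{diag}(\omega,\omega^{-1})$.
  Let~$\eta\in H_3(\SL(2,k))$ be the image of the
  generator~$\sum_{j=0}^{m-1}[g|g^j|g]$ of~$H_3(\langle g\rangle)$.
  Choose a logarithm~$v$ of~$\omega$, and put~$t=mv\in T$. Then
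	$$c_2(\eta)=(\chi+1)\,t\,\kappa_v\;,$$
  and over~$K=k(\!(\varpi)\!)$, the class~$\Lhat(\eta)$ is given
  by the same formula.
\end{Lemma}

\begin{proof}
  Lift the character~$g^i\mapsto\omega^i$ to the
  cochain~$(g^i,\sigma)\mapsto iv$ on~$\langle g\rangle\times G_k$,
  where~$0\le i<m$.
  Its coboundary is
	$$c_1\bigl((g^i,\sigma),(g^j,\tau)\bigr)
	=\Bigl\lfloor\frac{i+j}m\Bigr\rfloor\,t+j\,\kappa_v(\sigma)\;.$$
  By the Whitney formula, we may take~$c=-c_1\cup c_1$ in~\eqref{SlantDef}.
  The first and third terms vanish because~$c_1(g^i,\sigma)=0$.
  In the other two terms, only~$j=m-1$ contributes.
  They give~$t\,\kappa_v(\sigma)$ and~$\kappa_v(\sigma)\,\chi(\sigma)\,t$,
  which proves the first claim.

  For~$a$, $a'\in\SL(2,K)$, consider the cycle
	$$\alpha=\sum_{j\in\Z/m}\bigl(a,\,ga,\,g^ja',\,g^{j+1}a'\bigr)\;.$$
  It comes from an equivariant chain map defined on the join of two $m$-gons,
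  on which~$\langle g\rangle$ acts freely.
  Any two such maps into an acyclic complex are chain homotopic,
  and~$a=a'=1$ gives~$\eta$.
  So~$\alpha$ always represents~$\eta$.

  Let~$a$ and~$a'$ have first columns~$(1,1)$ and~$(1,\varpi)$. Then
	$$\langle a,ga\rangle=\omega^{-1}-\omega\;,\qquad
	\langle a',ga'\rangle=\varpi\,(\omega^{-1}-\omega)\;,\qquad
	\langle a,g^ja'\rangle=-\omega^j\,(1-\varpi\omega^{-2j})\;,$$
  so~$\alpha$ is generic.
  Let~$Q$ be the sum of logarithms of the first two numbers,
  let~$h$ be a logarithm of~$-1$, and put
	$$P_j=h+jv+\Log(1-\varpi\omega^{-2j})\qquad\text{for }0\le j<m\;.$$
  With indices modulo~$m$, the flattenings of~$\alpha$ are
	$$e_j=P_{j+1}+P_{j-1}-2P_j=\Log z_j+s_j\;,\qquad f_j=Q-2P_j\;.$$
  Here~$z_j\equiv1$, and we have~$s_0=t$, $s_{m-1}=-t$, and~$s_j=0$ otherwise.
  Lemma~\ref{BoundaryLemma}\,(2) and~\eqref{Branch} give
	$$\Lhat(\alpha)=-\psi\bigl((f_0-f_{m-1})\otimes t\bigr)
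	=-(m-1)(\chi+1)\,t\,\kappa_v
	=(\chi+1)\,t\,\kappa_v-(\chi^2-1)\,t^2\;,$$
  and the last term is a coboundary.
\end{proof}

Because we use $\Lambda$-coefficients, the following local-global principle
has no exception at the prime~$2$.

\begin{Lemma}\label{DetectLemma}
  Let the ring~$A$ be finitely generated over~$\Z$.
  A class in~$H^1(A,\Lambda(2))$ is zero
  if it vanishes over every finite residue field of~$A$.
\end{Lemma}

\begin{proof}
  We may replace~$\Lambda$ by~$\Z_\ell$ with~$\ell\mid n$.
  Let~$c$ represent the class.
  The condition~$c(\sigma)\in(\chi(\sigma)^2-1)\,\Z_\ell(2)$ is closed,
  and it holds on all decomposition groups of closed points.
  Their union is dense in~$G_A$ by the Chebotarev theorem
  for schemes of finite type over~$\Z$, see~\cite{Se}.
  So the condition holds for all~$\sigma$,
  and in particular~$c$ vanishes on~$\ker\chi^2$.

  The group of squares in~$\Z_\ell^\times$ is procyclic, also for~$\ell=2$.
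  Choose~$\sigma_0$ such that~$\chi(\sigma_0)^2$
  generates~$\chi^2(G_A)$ topologically.
  After subtracting a coboundary, $c(\sigma_0)=0$.
  The zeros of~$c$ form a closed subgroup
  that contains~$\sigma_0$ and~$\ker\chi^2$, so~$c=0$.
\end{proof}

\begin{Theorem}\label{MainThm}
  For every ring~$A$ and every generic $3$-cycle~$\alpha$ of~$\SL(2,A)$,
	$$c_2(\alpha)=\Lhat(\alpha)\quad\in\quad H^1(A,\Lambda(2))\;.$$
  In particular, $c_2=\Lhat$ on~$H_3(\SL(2,F))$ for every infinite field~$F$
  in which~$n$ is invertible.
\end{Theorem}

\begin{proof}
  The cycle is defined and generic over a finitely generated
  $\Z[1/n]$-subalgebra of~$A$,
  whose normalisation is again finitely generated and lies in~$A$.
  By naturality and Lemma~\ref{DetectLemma},
  we may assume that~$A=k$ is a finite field.
  Let~$k_2\subset k_4$ be its extensions of degrees~$2$ and~$4$,
  and put~$K=k_4(\!(\varpi)\!)$.
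  The map~$H^1(k,\Lambda(2))\to H^1(K,\Lambda(2))$ is injective,
  since~$G_K\to G_{k_4}$ is onto and~$G_{k_4}$ fixes no nonzero element
  of~$\Lambda(2)$.
  So it suffices to show that the homomorphisms~$c_2$ and~$\Lhat$
  on~$H_3(\SL(2,K))$ agree on the image of the finite group~$H_3(\SL(2,k))$.

  We treat its $\ell$-primary parts separately.
  If~$\ell\nmid n$, both maps vanish, because the target is a $\Lambda$-module.
  Let~$\ell\mid n$, so~$\ell\ne\operatorname{char}k$.
  The $\ell$-primary part is the image of~$H_3(\Pi)$
  for a Sylow $\ell$-subgroup~$\Pi\subset\SL(2,k)$.
  If~$\ell$ is odd, then~$\Pi$ is cyclic
  and conjugate in~$\SL(2,k_4)$ to a diagonal group,
  so Lemma~\ref{CyclicLemma} applies.

  For~$\ell=2$, we use divisibility.
  The group~$\Pi$ is properly contained in a Sylow
  $2$-subgroup~$\Pi'\subset\SL(2,k_2)$.
  This is a generalised quaternion group,
  so~$H_3(\Pi')$ is cyclic of order~$|\Pi'|$.
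  The image of~$H_3(\Pi)$ is killed by~$|\Pi|$,
  and hence lies in~$2H_3(\Pi')$.
  By transfer, $2H_3(\Pi')$ lies in the image of~$H_3(C)$,
  where~$C\subset\Pi'$ is a cyclic subgroup of index two.
  Since~$C$ is conjugate in~$\SL(2,k_4)$ to a diagonal group,
  Lemma~\ref{CyclicLemma} applies again.
\end{proof}

To translate this into $K$-theory, we need three facts
about an infinite field~$F$.
\begin{enumerate}
\item[(a)] Stabilisation and the isomorphism
  $H_3(\SL(F))\cong K_3(F)/\{-1\}K_2(F)$ from~\cite{Su}
  give a surjection~$H_3(\SL(2,F))\to\Kind(F)$, see~\cite{HT}.
\item[(b)] There is a surjection~$\Kind(F)\to\B(F)$
  that sends a generic cycle to the sum~$\sum\eps_j[z_j]$ of its cross-ratios.
  For a number field, the kernel is cyclic of order~$2w_F$,
  see~\cite{Su}, Theorem~5.2.
\item[(c)] The Chern class induces
  injections~$\Kind(F)/N\to H^1(F,\mu_N^{\otimes2})$,
  see~\cite{L}, Theorem~4.12, and~\cite{MS}.
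\end{enumerate}

\begin{Corollary}\label{KCor}
  Let~$F$ be an infinite field.
  For every~$\beta\in\Kind(F)$, there is a Bloch datum over the image
  of~$\beta$ in~$\B(F)$ such that
  \begin{equation}\label{KEq}
    c_2(\beta)=\Lhat(\xi)\qquad\text{for all~$n$ invertible in~$F$.}
  \end{equation}
  Conversely, if~$F$ is a number field, then for every Bloch datum
  there is a unique~$\beta\in\Kind(F)$ that maps to~$\sum\eps_j[z_j]$
  and satisfies~\eqref{KEq}.
\end{Corollary}

\begin{proof}
  The first claim follows from~(a), (b) and Theorem~\ref{MainThm}.

  For the converse, choose a generic cycle with the same image in~$\B(F)$
  as the given datum.
  Let~$\beta'\in\Kind(F)$ be its class,
  fix~$n$, and let~$\xi'$ be its element~\eqref{XiDef}.
  Every five term relation lifts,
  so~$\xi-\xi'$ is a combination of differences of two flattenings
  of the same number.
  By~\eqref{Branch}, we have~$\Lhat(\xi-\xi')=\psi(\theta)$
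  for some~$\theta\in E\otimes T$ whose image in~$E\wedge E$ is zero.

  After tensoring with~$\Q$, the kernel of~$E\otimes T\to E\wedge E$
  lies in~$T\otimes T$.
  Let~$\mu_F$ be the group of roots of unity in~$F$.
  As~$(F^\times/\mu_F)\otimes T$ is torsion free,
  $\theta$ maps to zero in this group.
  So~$\theta$ is a sum of terms~$e\otimes t$ with~$w_Fe\in T$,
  and~\eqref{PsiTT} shows that~$2w_F\,\psi(\theta)=0$.
  The $2w_F$-torsion of~$H^1(F,\Lambda(2))$ is a quotient
  of~$H^0(F,\Lambda(2)/2w_F)$, so its order is at most~$|\Lambda/2w_F|$.
  By~(b), (c) and finite generation of~$\Kind(F)$,
  the image of~$\ker(\Kind(F)\to\B(F))$ under~$c_2$ has exactly this order.
  Hence we can change~$\beta'$ by an element of the kernel
  to obtain~$c_2(\beta)=\Lhat(\xi)$ for our~$n$.

  The solutions~$\beta$ form a nonempty finite set,
  which can only shrink if~$n$ is replaced by a multiple.
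  So some~$\beta$ works for all~$n$, and it is unique by~(c).
\end{proof}

\section{The Cyclic Quantum Dilogarithm}\label{CyclicSect}
Let~$F$ be a field, and let~$\zeta\in\bar F$ be a primitive $n$-th root of unity.
Over~$F_n$, we identify~$\mu_n^{\otimes2}$ with~$\mu_n$
by~$\zeta\otimes\omega\mapsto\omega$.
The Kummer isomorphism sends~$u\in F_n^\times$ to the
cocycle~$\sigma(u^{1/n})/u^{1/n}$.
Reduction modulo~$n$ and restriction to~$F_n$ now give a map
	$$r_\zeta\colon H^1(F,\Lambda(2))\to F_n^\times/F_n^{\times n}\;,$$
and by definition~$c_\zeta=r_\zeta\circ c_2$.
The group~$\operatorname{Gal}(F_n/F)$ acts on the image of~$r_\zeta$
by~$\chi^{-1}$.

For~$x^n\ne1$ and~$l\in\Z$, define~$(x;\zeta)_l$ by~$(x;\zeta)_0=1$
and~$(x;\zeta)_{l+1}=(1-\zeta^lx)\,(x;\zeta)_l$.
Given a Bloch datum over~$F$ with matrix~\eqref{MDef},
choose $n$-th roots~$X_i$ of the~$w_i$, and put~$x_j=X^{p_j}$ and
	$$W(k)=\zeta^{k^tMk/2}\,X^{Mk}\,\prod_j(x_j;\zeta)_{p_j\cdot k}^{-\eps_j}
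	\qquad\text{for }k\in\Z^r\;.$$
If we add~$nk'$ to~$k$, then~$W(k)$ is multiplied
by~$w^{Mk'}\prod_j(1-z_j)^{-\eps_j\,p_j\cdot k'}=1$.
So we can form the sums
	$$\Theta_h=X^h\sum_{k\in(\Z/n)^r}\zeta^{h\cdot k}\,W(k)
	\qquad\text{for }h\in\Z^r\;.$$
At least one of them is nonzero, by Fourier inversion and because~$W(0)=1$.

\begin{Theorem}\label{KummerThm}
  If~$\Theta_h\ne0$, then the number
  \begin{equation}\label{UnitEq}
    \Theta_h^{-n}\,\prod_j\biggl(\frac{D_\zeta(x_j)}{D_\zeta(1)}\biggr)^{\eps_j}
  \end{equation}
  lies in~$F_n^\times$ and represents~$r_\zeta(\Lhat(\xi))$.
  For~$\beta$ as in Corollary~\ref{KCor}, it therefore
  represents~$c_\zeta(\beta)$.
\end{Theorem}

\begin{proof}
  Choose logarithms of the~$w_i$ whose terms of level~$n$ are the~$X_i$.
  Let~$\sigma\in G_{F_n}$, and write~$\sigma X_i=\zeta^{a_i}X_i$
  with~$a\in\Z^r$.
  We evaluate the three terms of~\eqref{LhatDef} at~$\sigma$,
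  as elements of~$\mu_n$.

  Consider one flattening~$(e,f)$, with~$x=e^{(n)}$ and~$\sigma x=\zeta^lx$.
  The numbers~$\rho_k=u_n(\zeta^kx)^{(n)}$ are periodic in~$k$,
  and they satisfy~$\rho_k^n=1-\zeta^kx$ and~$\rho_0\cdots\rho_{n-1}=f^{(n)}$.
  So~$\Delta(x)=\prod_{k=0}^{n-1}\rho_k^k$ is an $n$-th root of~$D_\zeta(x)$.
  Induction on~$l$ in both directions
  shows that~$\prod_{k=l}^{l+n-1}\rho_k^k=\Delta(x)\,(x;\zeta)_l$.
  Therefore~\eqref{LiDef} becomes
	$$\Li(e,f)(\sigma)
	=\prod_{k=0}^{n-1}\biggl(\frac{\sigma\rho_k}{\rho_{k+l}}\biggr)^{k+l}
	=\frac{\sigma\Delta(x)}{\Delta(x)}\cdot
		\frac{(\sigma f^{(n)})^l}{(x;\zeta)_l}\;.$$
  Likewise, $S(\sigma)=\sigma\Delta(1)/\Delta(1)$
  for an $n$-th root~$\Delta(1)$ of~$D_\zeta(1)$.

  For the $j$-th flattening of~$\xi$, we have~$l=p_j\cdot a$
  and~$f^{(n)}=X^{q_j}$.
  The factors~$(\sigma f^{(n)})^{\eps_jl}$ thus multiply
  to~$\zeta^{a^tMa}X^{Ma}$.
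  Because the quadratic form~$k^tMk/2$ has integer coefficients,
  the sum~$\frac12\sum\eps_j\kappa_{e_j}\kappa_{f_j}$
  takes the value~$\zeta^{a^tMa/2}$.
  With~$\Delta=\prod_j(\Delta(x_j)/\Delta(1))^{\eps_j}$, we obtain
	$$\Lhat(\xi)(\sigma)=\frac{\sigma\Delta}\Delta\,W(a)\;.$$

  On the other hand, $(x;\zeta)_{l+l'}=(x;\zeta)_l\,(\zeta^lx;\zeta)_{l'}$
  implies~$\sigma W(k)=W(k+a)/W(a)$, and hence~$\sigma\Theta_h=\Theta_h/W(a)$.
  Consequently
	$$\Lhat(\xi)(\sigma)=\frac{\sigma(\Delta/\Theta_h)}{\Delta/\Theta_h}\;.$$
  The left hand side lies in~$\mu_n$.
  So~$(\Delta/\Theta_h)^n$, which is~\eqref{UnitEq},
  is fixed by~$G_{F_n}$ and has the required Kummer cocycle.
\end{proof}

\begin{Corollary}[cf.~\cite{CGZ}, Theorem~1.6]\label{GammaCor}
  Let~$F$ be a number field, and let~$n$ be prime to~$w_F$.
  Then~$R_\zeta=c_\zeta$ on~$\Kind(F)$.
\end{Corollary}

\begin{proof}
  By its definition in~\cite{CGZ}, Section~2,
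  $R_\zeta$ is the unique lift of~$P_\zeta$ from~$H^\times/H^{\times n}$
  to the $\chi^{-1}$-eigenspace of~$F_n^\times/F_n^{\times n}$.
  Since~$\Theta_h\in H$,
  Theorem~\ref{KummerThm} shows that~$c_\zeta$ is such a lift.
\end{proof}

\begin{Remark}\label{HutchRem}
  For odd~$n$, the exponent~$\gamma$ is tested in~\cite{CGZ} and~\cite{H}
  on a class~$\eta_\zeta$ over~$\Q(\zeta+\zeta^{-1})$.
  Over~$F=\Q(\zeta)$, this is the class~$\eta$ of Lemma~\ref{CyclicLemma}
  with~$\omega=\zeta$ and~$m=n$.
  Here~$\chi\equiv1$ modulo~$n$ and~$t^{(n)}=\zeta$,
  so the lemma gives~$c_\zeta(\eta_\zeta)=\zeta^2$.
  Corollary~\ref{GammaCor} is thus in accordance with the
  value~$R_\zeta(\eta_\zeta)=\zeta^2$,
  which is derived from the Andrews-Gordon identities
  in~\cite{CGZ}, Theorem~7.4.

  In~\cite{H}, one finds~$c_\zeta(\eta_\zeta)=\zeta$ instead.
  The argument there uses that the Hurewicz map sends the product of~$\zeta$
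  with the Bott element to the image of the generator of~$H_3(\mu_n;\Z/n)$
  under~$\mu_n\subset GL(1,F)\subset GL(F)$.
  This step cannot hold.
  The determinant annihilates the Hurewicz image of~$K_3(F;\Z/n)$,
  because~$\pi_3(BF^\times;\Z/n)=0$.
  It does not annihilate that generator,
  because~$\mu_n$ is a direct summand of~$F^\times$.
\end{Remark}

\begin{Remark}\label{NahmRem}
  Let~$M$ be a symmetric integer matrix with even diagonal.
  A solution~$w\in(F\setminus\{0,1\})^r$ of Nahm's
  equations~$1-w_j=\prod_iw_i^{M_{ij}}$ is a Bloch datum,
  with~$\eps_j=1$, $p_j=b_j$ and~$q_j=Mb_j$.
  Quotients of the form~$\Theta_h/\Delta$ appear in the asymptotics
  of Nahm sums at roots of unity of odd order~\cite{GaZ},
  and similar ones appear in~\cite{DG}.
  Their relation to~$R_\zeta$ was observed in~\cite{CGZ}.
  For a number field~$F$, Theorem~\ref{KummerThm} identifies their $n$-th powers,
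  when nonzero, with~$c_\zeta(\beta)^{-1}$
  for a single class~$\beta$ and roots of unity of all orders.

  For example, let~$M=(2)$ and~$w=\frac12(\sqrt5-1)$, and take~$n=2$.
  Then~$\Theta_0=1-w/(1-X)$ satisfies~$\Theta_0^2=2(1+X)$,
  so~\eqref{UnitEq} equals~$\frac14$.
  By~(c), the class~$\beta$ is divisible by two
  in~$\Kind(\Q(\sqrt5))\cong\Z/120$.
  This matches the value~$-\pi^2/15$ of the complex dilogarithm of~\cite{GZ}
  at~$w$, which has order~$60$ in~$\C/4\pi^2\Z$.
\end{Remark}

\end{document}
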